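# Three-Parton Terms and Infrared Singularities in Exclusive Electroproduction of Transversely Polarized Vector Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the chiral-even twist-3 amplitudes for $\gamma^*_\perp N\to\rho^0_\perp N$ at leading order and arbitrary skewness, without the Wandzura–Wilczek approximation. Unpolarized and polarized quarks and gluons, as well as gluon transversity, are included. The double helicity flip amplitude stays free of endpoint singularities when the quark–antiquark–gluon component of the meson is kept. We obtain it in closed form, and the new term is comparable to the known one.

In the helicity conserving amplitude all meson endpoint singularities are proportional to a single constant. Their residue is the rate at which QCD evolution creates a cusp in the skewed quark distribution. The quark contribution contains a double logarithmic singularity and a flavor singlet term.

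---

The helicity amplitudes of exclusive $\rho$ electroproduction have been measured in considerable detail, see e.g. [1], and transverse photons contribute substantially. The factorization theorem of ref. [2], however, covers only longitudinal photons.

Mankiewicz and Piller [3] showed explicitly how factorization fails for transverse photons. They used the Wandzura–Wilczek (WW) approximation, which omits the three-parton distribution amplitudes of the meson. They found endpoint divergences in the meson integrals and double poles in the integrals over skewed parton distributions. In the same approximation Kivel [4] found a finite double helicity flip amplitude. Anikin and Teryaev [5] added three-parton terms for unpolarized distributions in the helicity conserving channel. In the high energy limit the twist-3 impact factor is known completely [6,7]. Phenomenological work at finite skewness regularizes the two-parton terms by quark transverse momenta [8].

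In this note we obtain the following results.

(i) We give the twist-3 coefficient functions of all chiral-even twist-2 nucleon distributions. To our knowledge the three-parton terms for polarized quarks, polarized gluons and gluon transversity at finite skewness are new. For unpolarized distributions we differ from ref. [5], and we provide independent checks.

(ii) The finiteness of the double flip amplitude does not depend on the WW approximation, but its size does.

(iii) The two kinds of divergences seen in ref. [3] are connected by the evolution equations. In the quark amplitude they multiply each other.

We work at order $\alpha_s/Q^2$ with massless quarks. The helicity conserving amplitude also has a separately gauge invariant chiral-odd part, which involves twist-3 nucleon distributions. It is not considered here.

We use light-cone coordinates $t=x^+$, $s=x^-$, with $x^2=2ts-x_\perp^2$. The meson has $p^+=1$ and no transverse momentum. For transverse vectors we write $a_\pm=(a_1\pm ia_2)/\sqrt2$, so that $a\cdot b=a_+b_-+a_-b_+$. The polarization vectors are $(1,\pm i)/\sqrt 2$. We absorb the coupling $g$ into the gluon field, choose the gauge $A_s=0$, and set $\pi_j=-iD_j=-i\nabla_j-A_j$.

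Each flavor consists of two right-handed Weyl fields, $q_R$ and the charge conjugate of $q_L$. They enter the electromagnetic current with opposite signs. Their $\rho^0$ matrix elements are opposite as well, so their contributions add and it suffices to treat one of them. In terms of its good and bad components $\chi$ and $\beta$ [9],

$$
{\cal L}=\chi^\dagger iD_t\chi+\beta^\dagger i\partial_s\beta-\chi^\dagger\pi_-\beta-\beta^\dagger\pi_+\chi,\qquad j^t=\chi^\dagger\chi,\qquad j_+=\chi^\dagger\beta . \tag{1}
$$

A photon of helicity $+1$ couples to $j_+$.

At twist 3 a meson of helicity $+1$ is described by

$$
\begin{aligned}
\langle\rho_+|\chi^\dagger(0)\,i\nabla_+\chi(s)|0\rangle&=n_q\int_0^1dz\,e^{izs}\,h(z),\\
\langle\rho_+|\chi^\dagger(0)A_+(s')\chi(s)|0\rangle&=n_q\int{\cal D}z\,e^{i(z_2s+z_3s')}\,\psi(z_1,z_2,z_3).
\end{aligned}\tag{2}
$$

Here $n_q=c_qf_\rho m_\rho/2$ with $c_u=-c_d=1/\sqrt2$. The fractions $z_1,z_2,z_3$ belong to the quark, antiquark and gluon, and ${\cal D}z=d^3z\,\delta(1-\sum z_i)$. We abbreviate

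$$\bar z=1-z,\qquad \langle f\rangle=\int{\cal D}z\,\psi f .$$

In the notation of ref. [10], $z_3\psi={\cal A}+{\cal V}$, with ${\cal V}\propto z_1-z_2$. Charge conjugation combined with a reflection gives the matrix elements for helicity $-1$. Those of $i\nabla_-$ and $A_-$ are $-h(\bar z)$ and $-\psi(z_2,z_1,z_3)$.

Let $\phi$ be the twist-2 distribution amplitude and $\sigma_\phi=\int_0^1dz\,\phi/z$. We assume only that $|\phi|\le C(z\bar z)^\alpha$ and $|\psi|\le C(z_1z_2z_3)^\alpha$ for some $\alpha>0$.

The function $h$ is determined by $\phi$ and $\psi$ [6,11]. We rederive this known relation to fix the signs. Lorentz invariance implies

$$
x_\mu\langle\rho|\bar q_R(0)\gamma^\mu[0,x]q_R(x)|0\rangle=n_q\,(e^*\!\cdot x)\int_0^1dz\,e^{izp\cdot x}\phi(z)+O(x^2),
$$

where $[0,x]$ is a straight gauge link. At $t=0$ and to first order in $x_\perp$,

$$
[0,x]\chi(x)=\chi(s)-ix_\perp\!\cdot\Big(i\nabla+\int_0^1d\tau\,A(\tau s)\Big)\chi(s).
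$$

Let $g_\perp(z)$ be the distribution of $\chi^\dagger(0)\beta(s)$, normalized as in (2). The terms linear in $x_\perp$, and the constraint $i\partial_s\beta=\pi_+\chi$, give respectively

$$
h'-g_\perp+\phi=\Big\langle\frac{\delta(z-\bar z_1)-\delta(z-z_2)}{z_3}\Big\rangle,\qquad
zg_\perp=h+\langle\delta(z-\bar z_1)\rangle .
$$

The solution which vanishes for $z>1$ is

$$
\frac{h(z)}z=\int_z^1dv\,\frac{\phi(v)}v+\Big\langle\frac{\theta(z_2-z)}{z_2z_3}-\Big(\frac1{\bar z_1}+\frac1{z_3}\Big)\frac{\theta(\bar z_1-z)}{\bar z_1}\Big\rangle . \tag{3}
$$

Hence $h=O(\bar z^{1+\alpha})$ for $z\to1$. For $z\to0$ the ratio $h/z$ approaches, with power corrections, the constant

$$
\Sigma=\sigma_\phi+\Big\langle\frac{z_3}{z_2\bar z_1^2}\Big\rangle . \tag{4}
$$

The nucleon has a large average momentum $\bar P^-$ and transfers $W=Q^2/2=2\xi\bar P^-$. Its two active partons supply the minus momenta $\omega_1=yW$ and $\omega_2=\bar yW$, where $y=(\xi+u)/2\xi$ and $-1\le u\le1$. We use the standard matrix elements $F^{q,g}$, $\tilde F^{q,g}$ of ref. [12], which include the nucleon spinors, in the combinations

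$$
\begin{aligned}
{\cal F}^q(y)&=F^q(u)-F^q(-u)+\tilde F^q(u)+\tilde F^q(-u),\qquad {\cal F}^S=\sum_{q}{\cal F}^q,\\
{\cal G}_{\sigma\sigma'}(y)&=\frac1{\xi\bar P^-}\int\frac{dt}{2\pi}\,e^{iu\bar P^-t}\,\langle N'|G^a_{t\sigma}(-t/2)\,G^a_{t\sigma'}(t/2)|N\rangle .
\end{aligned}\tag{5}
$$

The field strength $G$ is canonically normalized. Then ${\cal G}\equiv{\cal G}_{-+}=(F^g+\tilde F^g)/2\xi$, while ${\cal G}_T\equiv{\cal G}_{++}$ is the gluon transversity matrix element.

We can now state the result. Let ${\cal M}_\pm=\langle\rho_\pm N'|j_+^{\rm em}(0)|N\rangle$ and ${\cal N}=2\pi\alpha_sf_\rho m_\rho/(N_cQ^2)$. The helicity conserving amplitude is

$$
{\cal M}_+={\cal N}\sum_qe_qc_q\int dy\left\{\frac{\cal G}{C_F\,y\bar y}\Big(A_1+\frac{A_2}{\bar y}\Big)+{\cal F}^q\Big(\frac D{\bar y^2}+\frac{U_2}{\bar y}+\frac{U_1}y\Big)+{\cal F}^S\,\frac V{\bar y}\right\}, \tag{6}
$$

and the double flip amplitude is

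$$
{\cal M}_-=-\frac{\cal N}2\sum_qe_qc_q\left[\sigma_\phi-\frac{N_c}{C_F}\Big\langle\frac1{z_1z_3}\Big\rangle\right]\int dy\,\frac{{\cal G}_T}{y^2\bar y^2}. \tag{7}
$$

In denominators $y$ and $\bar y$ stand for $y-i\epsilon$ and $\bar y-i\epsilon$. The amplitudes for negative photon helicity follow from parity. With

$$
J_1=\int dz\,\frac h{z\bar z},\qquad J_2=\int dz\,\frac h{z^2},\qquad J=J_1+J_2,
$$

the coefficients are

$$
\begin{aligned}
A_1&=C_FJ+\langle S\rangle, &
U_1&=-C_FJ_1+\Big\langle\frac1{2N_cz_1\bar z_3}-\frac{C_F}{z_1\bar z_1}\Big\rangle,\\
A_2&=C_FJ-\langle R\rangle, &
U_2&=C_FJ_2+\Big\langle\frac1{2N_cz_1\bar z_3}+\frac{C_F}{z_2\bar z_1}\Big\rangle,\\
D&=C_FJ_2-\langle D_3\rangle,\qquad &
V&=\Big\langle\frac1{z_3\bar z_1}\Big\rangle,
\end{aligned}\tag{8}
$$

where

$$
\begin{aligned}
S&=\frac1{\bar z_1}\Big(\frac{C_F}{z_1}+\frac{C_F}{z_2}+\frac{N_c}{z_3}\Big),\\
R&=\frac1{z_2}\Big(\frac1{2N_cz_1}+\frac{N_c}{2z_3}\Big)+\frac1{\bar z_1}\Big(\frac{N_c}{2z_3}-\frac{C_F}{\bar z_1}\Big),\\
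D_3&=\frac1{2N_cz_2\bar z_3}+\frac{N_c(z_3-z_2)}{2z_2\bar z_1^2}+\frac1{N_c\bar z_1^2}.
\end{aligned}\tag{9}
$$

To derive these expressions we use the fact that tree diagrams are summed by solving the classical field equations [13]. In their own light-cone gauge the twist-2 partons of the nucleon are fields which depend only on $t$. They are a transverse gluon field $B(t)$ and a zero mode $\eta(t)$ of $\beta$. With $\beta=\eta+(i\partial_s)^{-1}\pi_+\chi$ the field equations read

$$
\begin{gathered}
i\partial_t\chi=K\chi-A_-\eta,\qquad -i\partial_t\chi^\dagger=\chi^\dagger K-\eta^\dagger A_+,\qquad K=\pi_-\frac1{i\partial_s}\pi_+-A_t,\\
\partial_s^2A_t=D_j\partial_sA_j+g^2\,T^a(\chi^\dagger T^a\chi),\\
2\partial_t\partial_sA^a_+=(D_jD_jA_+)^a+g^2\chi^\dagger T^a\eta+\dots,
\end{gathered}\tag{10}
$$

together with the conjugate equation for $A_-$. The sources are summed over all Weyl fields. The dots contain the commutator of two nucleon fields, which is a color octet and drops out. They also contain couplings of several fields carrying meson momentum, which contribute only beyond twist 3 or to flavor singlet mesons.

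For $t\to+\infty$ the nucleon fields are switched off, and the solution reduces to the outgoing meson fields $\chi^\dagger$, $\chi$, $a$. This gives the prescription $\omega_i\to\omega_i-i\epsilon$. The meson fields behave as $e^{izs-ik\cdot x_\perp}$, and their own $t$ dependence is a twist-4 effect. At twist 3 we need the terms linear either in the antiquark transverse momentum $k$, the quark having $-k$, or in the gluon field $a$. The current is

$$
j_+=\chi^\dagger\eta+\chi^\dagger\,\frac1Z\,(i\nabla+A)_+\,\chi, \tag{11}
$$

where $Z$ is the total fraction carried by the fields to its right.

We begin with the gluons. Put $B=T^e(b_1e^{-i\omega_1t}+b_2e^{-i\omega_2t})$, keep the terms bilinear in $b_1,b_2$, and sum over $e$. The Gauss law in (10) gives $-A_t=[B_j,a_j]/z_3$. A single mode of $B$, with frequency $\omega$, therefore induces

$$
\begin{aligned}
\delta\chi&=\frac1\omega\Big(-\frac{k\cdot B}{z_2}-\frac{B_-a_+}{\bar z_1}-\frac{a_-B_+}{z_2}+\frac{[B_j,a_j]}{z_3}\Big)\chi,\\
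\delta\chi^\dagger&=-\frac1\omega\,\chi^\dagger\Big(\frac{k\cdot B}{z_1}+\frac{B_-a_+}{z_1}+\frac{a_-B_+}{\bar z_2}+\frac{[B_j,a_j]}{z_3}\Big).
\end{aligned}\tag{12}
$$

These terms already contain $k$ or $a$, so the vertex (11) must supply the other mode of $B$.

The only other possibility is that the vertex supplies $k$ or $a$. Both modes then act on one leg at zero transverse momentum, and (10) gives

$$
\delta\chi^\dagger=-\frac{C_F\,b_1\!\cdot b_2}{z_1W}\,\chi^\dagger,\qquad
\delta\chi=-\frac{C_F\,b_1\!\cdot b_2}{z_2W}\,\chi,\qquad
\delta a=-\frac{N_c\,b_1\!\cdot b_2}{z_3W}\,a . \tag{13}
$$

Insert (12) and (13) into (11), using $T^eaT^e=-a/2N_c$ and $T^e[T^e,a]=-[T^e,a]T^e=N_ca/2$. The result is

$$
\begin{aligned}
j_+={}&-\frac{b_1\!\cdot b_2}W\,\chi^\dagger\Big(\frac{C_Fk_+}{z_1z_2^2}+Sa_+\Big)\chi\\
&+\left\{\frac{b_{1+}}{\omega_2}\,\chi^\dagger\Big(-\frac{C_F\,k\cdot b_2}{z_1z_2^2}+R\,b_{2-}a_++R'\,b_{2+}a_-\Big)\chi+(b_1,\omega_1\leftrightarrow b_2,\omega_2)\right\},
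\end{aligned}\tag{14}
$$

with

$$
R'=\frac1{\bar z_1}\Big(\frac1{2N_cz_2}+\frac{N_c}{2z_3}\Big)+\frac1{z_2}\Big(\frac{N_c}{2z_3}-\frac{C_F}{\bar z_2}\Big).
$$

Since $gG_{tj}=\partial_tB_j$, the nucleon matrix element amounts to the replacement

$$
b_{2\sigma}b_{1\sigma'}\to-\frac{g^2\,{\cal G}_{\sigma\sigma'}(y)\,dy}{2(N_c^2-1)\,y\bar y}. \tag{15}
$$

The symmetry factor $1/2$ of the two gluons cancels against the sum over the two Weyl fields. With ${\cal G}_{+-}(y)={\cal G}(\bar y)$, the terms in $k_+$ and $a_+$ give the gluon part of (6).

The terms in $k_-$ and $a_-$ give $n_qM\,b_{1+}b_{2+}/(Wy\bar y)$, where

$$
M=C_F\int_0^1dz\,\frac h{z\bar z^2}-\big\langle R'(z_1\leftrightarrow z_2)\big\rangle .
$$

Integrating (3) with the weight $1/\bar z^2$ yields

$$
\int_0^1dz\,\frac h{z\bar z^2}=\sigma_\phi-\Big\langle\frac1{z_1\bar z_2}+\frac1{z_1\bar z_1}\Big\rangle .
$$

The terms in $1/(z_1\bar z_1)$ cancel in $M$. Using $C_F+1/2N_c=N_c/2$ and $\bar z_2=z_1+z_3$, the remainder is

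$$
M=C_F\sigma_\phi-\frac{N_c}2\Big\langle\frac1{z_1\bar z_2}+\frac1{z_3\bar z_2}+\frac1{z_1z_3}\Big\rangle=C_F\sigma_\phi-N_c\Big\langle\frac1{z_1z_3}\Big\rangle . \tag{16}
$$

Together with (15) this gives (7).

Quark exchange adds nothing to (7), as one sees by extending the angular momentum argument of ref. [14]. A chiral-even twist-2 quark pair from the nucleon carries $J_z=0$ and cannot provide two units of helicity. In the chiral-odd case, conservation of chirality fixes the outgoing $J_z$ of the four quark fields to be $-2$ when the meson has helicity $-1$. The one transverse derivative or gluon available at twist 3 cannot raise this to $+1$.

We turn to the quark part of (6). Take $\eta\propto e^{-i\omega_1t}$ and $\eta^\dagger\propto e^{-i\omega_2t}$. By (10), a single nucleon quark field converts the three partons of a $\rho_+$ into

$$
X_+^a=\frac{g^2\,\chi^\dagger T^a\eta}{2z_1\omega_1},\qquad X_-^a=\frac{g^2\,\eta^\dagger T^a\chi}{2z_2\omega_2},\qquad \lambda^\dagger=\frac{\eta^\dagger a_+}{\omega_2}. \tag{17}
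$$

The first two are gluon fields and the last is a contribution to $\chi^\dagger$. The color singlet projection is $g^2\eta_i\eta_j^\dagger\to-2c\,\delta_{ij}$, with $c=g^2\eta^\dagger\eta/2N_c$. Terms in which the quark pair of the meson comes from a gluon vanish by isospin.

In the first term of (11), $\chi^\dagger$ is needed to first order in $\eta^\dagger$:

$$
\delta\chi^\dagger=-\frac1{\omega_2}\,\chi^\dagger\left(\frac{k_+X_-}{z_2}+\frac{X_-a_+}{\bar z_3}+\frac{z_3-z_2}{\bar z_1^2}[X_-,a_+]+\frac{g^2\,T^a(\lambda^\dagger T^a\chi)}{\bar z_1^2}\right).
$$

The second term comes from $A_-(i\partial_s)^{-1}A_+$ and the other three from $-A_t$. After the color projection the last three give the three terms of $D_3$, in the same order:

$$
\delta\chi^\dagger\,\eta=\frac c{\omega_2^2}\,\chi^\dagger\Big(\frac{C_Fk_+}{z_2^2}-D_3\,a_+\Big)\chi . \tag{18}
$$

In the second term of (11) there are four possibilities. The two conversions can act on the quark, $\delta\chi^\dagger=\eta^\dagger X_+/W$, or on the antiquark, $\delta\chi=-X_-\eta/W$. Together these give

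$$
\frac{c\,C_F}W\Big(\frac1{z_2\omega_2}-\frac1{z_1\omega_1}\Big)\chi^\dagger\Big(\frac{k_+}{z_2}+\frac{a_+}{\bar z_1}\Big)\chi . \tag{19}
$$

They can also act on the quark and the gluon separately, or both on the gluon, $\delta a^a_+=g^2\sum\lambda^\dagger T^a\eta/(2z_3W)$. These cases give

$$
\frac{\lambda^\dagger X_+\chi}{\bar z_3}=\frac{c\;\chi^\dagger a_+\chi}{2N_c\,\omega_1\omega_2\,z_1\bar z_3},\qquad
\frac{\chi^\dagger\delta a_+\chi}{\bar z_1}=\frac{(\sum c)\;\chi^\dagger a_+\chi}{2W\omega_2\,z_3\bar z_1}. \tag{20}
$$

The sum in the last term runs over all Weyl fields in the nucleon. This term is therefore a flavor singlet, and it occurs once for each of the two Weyl fields of the meson.

Summed over the two Weyl fields of one flavor, $c\to g^2W{\cal F}^q\,dy/2N_c$. With $1/(y\bar y)=1/y+1/\bar y$, eqs. (18)–(20) give the quark part of (6). This completes the derivation.

We now discuss the infrared behavior, starting with the double flip. Both meson integrals in (7) converge for every $\alpha>0$. The $y$ integral exists if the first derivative of the gluon distribution is Hölder continuous at $u=\pm\xi$, which we assume for all gluon distributions. This holds for the asymptotic forms, and leading order evolution preserves the continuity of the derivative [15].

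For $\psi=0$, eq. (7) has the form found in ref. [4]. The correction is not small. With the conformal expansion of ref. [10] the square bracket in (7) equals

$$
3(1+a_2)-\frac94\,\zeta_3\Big(60-\frac{75}2\,\omega_3^A-\frac{45}2\,\omega_3^V\Big). \tag{21}
$$

The sum rule estimates quoted there for $\mu^2=5\ {\rm GeV}^2$ are $a_2=0.16$, $\zeta_3=0.023$, $\omega_3^A=-1.8$ and $\omega_3^V=3.7$. For these central values the three-parton term reduces the bracket from $3.5$ to $1.2$. The parameters are uncertain, but an extraction of gluon transversity should not rely on the WW approximation.

In the helicity conserving amplitude, $J_1$ and all explicit three-parton integrals in (8) converge. The only divergent meson integral is $J_2$. With a cutoff $z>\delta$, eq. (3) gives, up to terms which vanish with $\delta$,

$$
J_2=\Sigma\ln\frac1\delta+\int_0^1dv\,\frac{\phi(v)\ln v}v+\Big\langle\frac{\ln z_2}{z_2z_3}-\Big(\frac1{\bar z_1}+\frac1{z_3}\Big)\frac{\ln\bar z_1}{\bar z_1}\Big\rangle . \tag{22}
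$$

In the same conformal expansion,

$$
\Sigma=3(1+a_2)+20\,\zeta_3+\frac{15}4\,\zeta_3\,(3\omega_3^V-\omega_3^A),
$$

which equals $2g^{(v)}_\perp(0)$ of ref. [10]. For any truncated conformal expansion, $\Sigma(\mu)$ is $3$ plus a finite sum of positive powers of $\alpha_s(\mu)$. Three-parton terms can then cancel the divergence at no more than finitely many scales.

The polarized gluon distribution is odd under $y\leftrightarrow\bar y$. Since $1/(y\bar y^2)=1/\bar y^2+1/(y\bar y)$, it enters (6) only through $A_2\int dy\,\tilde F^g/\bar y^2$. The observation of ref. [3] that polarized gluons contribute only through their derivative thus extends to the three-parton terms.

Quark distributions are less smooth than gluon distributions. Suppose that near $u=\xi$

$$
{\cal F}^q=f_0+f_1\bar y+\kappa_1\,\bar y\,\theta(\bar y)+\kappa_2\,\bar y\ln|\bar y|+\dots,
$$

and define the cusp coefficient ${\cal K}^q=\kappa_1-i\pi\kappa_2$. An integration by parts gives

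$$
\int dy\,\frac{{\cal F}^q}{(\bar y-i\epsilon)^2}={\cal K}^q\ln\frac1\epsilon+\text{finite}.
$$

Writing $D=C_F\Sigma\ln(1/\delta)+D_0$, all singularities of (6) are contained in

$$
\begin{aligned}
{\cal M}_+^{\rm sing}&={\cal N}\sum_qe_qc_q\Big[\Sigma\,{\cal C}^q\ln\frac1\delta+D_0\,{\cal K}^q\ln\frac1\epsilon\Big],\\
{\cal C}^q&=\int dy\,\frac{1+\bar y}{\bar y^2}\Big(C_F{\cal F}^q+\frac{\cal G}y\Big).
\end{aligned}\tag{23}
$$

The residue ${\cal C}^q$ itself contains $C_F{\cal K}^q\ln(1/\epsilon)$. Whenever $\Sigma\sum_qe_qc_q{\cal K}^q\ne0$, as for the asymptotic distributions, the leading singularity is the product $\ln\delta\,\ln\epsilon$.

One might try to avoid this by choosing distributions which are smooth at $u=\xi$. Evolution is known to generate a cusp [16], and the endpoint logarithm of two-gluon exchange was related to the splitting $gg\to q\bar q$ in ref. [17]. These observations combine into an identity for all four quark and gluon distributions. If they are three times continuously differentiable near $u=\xi$ at some scale, then at that scale

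$$
\frac{d{\cal K}^q}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\,{\cal C}^q . \tag{24}
$$

To prove this, regard $f={\cal F}^q$, $\gamma=F^g/2\xi$ and $\tilde\gamma=\tilde F^g/2\xi$ as functions of $v=\bar y$. The leading order evolution equation [12] reads

$$
\frac{2\pi}{\alpha_s}\frac{df(w)}{d\ln\mu^2}=w\int_w^{\infty\,{\rm sgn}\,w}\frac{dv}v\left\{C_F\Big[f(v)+\frac{f(v)-f(w)}{v-w}\Big]+\frac{(1-2w+4v\bar w)\gamma(v)+\tilde\gamma(v)}v\right\}+\dots
$$

The dots stand for $\frac32C_Ff(w)$ and for the mirror terms, whose kernels have $(w,v)\to(\bar w,\bar v)$. These have no cusp at $w=0$.

Let a subscript $0$ denote values at $v=0$. The part $({\cal G}_0-2w\gamma_0)/v$ of the curly bracket contributes a polynomial in $w$. The rest of the bracket is $\Gamma(v)+O(w)$, with

$$
\Gamma(v)=C_F\Big(f+\frac{f-f_0}v\Big)+\frac{{\cal G}-{\cal G}_0}v+4\gamma .
$$

For $w\to0^\pm$ it contributes $w\,(-\Gamma_0\ln|w|+c_\pm)+O(w^2\ln|w|)$, where $c_+-c_-$ is the principal value of $\int dv\,\Gamma/v$. Its cusp coefficient is therefore $\int dv\,\Gamma/(v-i0)$.

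The subtractions $f_0$ and ${\cal G}_0$ drop out because $\int dv/(v-i0)^2=0$. Finally,

$$
\frac{1+v}{v^2\bar v}=\frac1{v^2}+\frac2v+\frac2{\bar v},
$$

and $\gamma$ is even while $\tilde\gamma$ is odd under $v\leftrightarrow\bar v$. The cusp coefficient thus equals ${\cal C}^q$, which proves (24). For $\Sigma\neq0$, a smooth input therefore gives an endpoint divergence exactly when evolution creates a cusp in $\sum_qe_qc_q{\cal F}^q$ at a nonzero rate.

We have checked the coefficients in three ways.

First, for $\psi=0$ the integrals of ref. [3], evaluated with a common cutoff, are ${\cal I}_1=4J$ and ${\cal I}_2=2J+\sigma_\phi$. Their ratio tends to 2, rather than to the value near 1 suggested there. Our result corresponds to ${\cal I}_1=2{\cal I}_2$. The finite difference $\sigma_\phi$ equals the surface term $g^a(\delta)/2\delta$ left by an integration by parts at the cutoff.

Second, the simple pole of the unpolarized gluon amplitude is multiplied by

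$$
A_1+A_2=2C_FJ+\Big\langle\frac{C_F}{z_1\bar z_1^2}-\frac1{2N_c\,z_1\bar z_1z_2}\Big\rangle .
$$

The same combination appears in the non-flip impact factor of ref. [6] at lowest order in the transverse momentum of the exchanged gluons.

Third, eq. (24) suggests that the other residue in (23), $D_0$, is similarly tied to the evolution of $\Sigma$. For $\phi=6z\bar z$ and $\phi=6z\bar z\,C_2^{3/2}(2z-1)$, eq. (22) gives

$$
D_0=-\tfrac12\,(3C_F+\gamma_n)\,\Sigma \tag{25}
$$

with the twist-2 anomalous dimensions $\gamma_0=0$ and $\gamma_2=25C_F/6$. Now take $\phi=0$ and the lowest three-parton partial wave, $\psi=360\,z_1z_2z_3$. Then $\Sigma=20$, the finite part of $J_2$ is $-230/3$, and $\langle D_3\rangle=25/N_c+5N_c$. Hence

$$
D_0=-\frac{80}3\,C_F-30N_c .
$$

This is again (25), with $\gamma_n$ replaced by $3N_c-C_F/3$, the known anomalous dimension of $\zeta_3$ [11]. That one-loop result was not an input, and the check involves every term of $D_3$. We do not claim (25) for higher three-parton partial waves.

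Our unpolarized amplitudes differ from those of ref. [5] in three respects. The flavor singlet term $V$ is absent there. The three-parton gluon kernels given there lack the $1/z_3$ terms of (9). Moreover, the coefficient of the quark double pole is stated there to be finite in the WW approximation, whereas we find $C_FJ_2$. On this last point, the first term of eq. (25) of ref. [5], reduced with eqs. (14) and (17) of that paper, is itself proportional to the divergent integral $J_2$.

In summary, we have derived the leading order chiral-even amplitudes for transverse $\rho^0$ production at arbitrary skewness, including all three-parton terms. The helicity conserving amplitude does not factorize. Its singularities are given by (23), they are connected by (24), and any regularization has to treat the meson endpoint and the point $u=\xi$ together. The double flip amplitude (7) is finite at this order and isolates gluon transversity, with a normalization that depends strongly on the three-parton component of the meson. Whether it factorizes to all orders remains open.
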